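\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cp}{\textsc{Cycle Packing}}
\newcommand{\prev}{\textsf{prev}}
\newcommand{\nxt}{\textsf{next}}
\newcommand{\col}{\textsf{col}}

\title{Cycle Packing on Unit Disk Graphs via Turning Angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the \cp{} problem on unit disk graphs, which asks for $k$
vertex-disjoint cycles in the unit disk graph of $n$ given points.
An and Oh [SoCG 2024] solved it in $2^{O(\sqrt k)}n^{O(1)}$ time, matching the
lower bound under the exponential-time hypothesis. We give a short proof of their
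theorem, for the same general class of graphs. We count cycles by adding up turning
angles, so our dynamic program stores no connectivity information and runs on an
ordinary tree decomposition.
\end{abstract}

\section{Introduction}
In the \cp{} problem, the input is an undirected graph $G$ on $n$ vertices and an
integer $k$, and the task is to report $k$ vertex-disjoint cycles of $G$ or to
conclude that there are not that many. On general graphs, Lokshtanov et
al.~\cite{LMSZ} solve it in $2^{O(k\log^2k/\log\log k)}n^{O(1)}$ time. On graphs of
treewidth $w$, dynamic programming takes $2^{O(w\log w)}n^{O(1)}$ time, and the
factor $\log w$ is necessary under the exponential-time hypothesis (ETH)~\cite{CNP}.
Planar graphs escape this bound because disjoint paths in a disk can pair up their
endpoints only in a non-crossing way. For them, the problem can be solved in
$2^{O(\sqrt k)}n^{O(1)}$ time~\cite{BS,BPT,DPBF}.

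\medskip
Our subject is the class of \emph{unit disk graphs}, in which the vertices are points
in the plane and the edges are the pairs at Euclidean distance at most one. Fomin et
al.~\cite{FLS} gave a $2^{O(k^{0.75}\log k)}n^{O(1)}$-time algorithm for this class.
The exponent was later lowered to $O(\sqrt k\log k)$, while ETH rules out
$o(\sqrt k)$~\cite{FLPSZ}. An and Oh~\cite{AO} closed the gap. Their algorithm
extends the planar approach, using a new recursive decomposition of the plane and a
new bound on the number of pairings with restricted crossings. An et al.~\cite{ACJ}
then improved the dependence on $n$ by running this algorithm on a kernel. We are not
aware of another proof of the $2^{O(\sqrt k)}n^{O(1)}$ bound.

\subparagraph{Our Result.}
We give a short, self-contained proof of the main theorem of An and Oh. Like theirs,
our algorithm is deterministic, takes the geometric representation as input, reports
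the cycles, and runs in $2^{O(\sqrt k)}n^{O(1)}$ time on every graph that has the
\textbf{icf}-property and is given with a map (Theorem~\ref{thm:main}). Unit disk
graphs are a special case (Corollary~\ref{cor:udg}). The only outside results we use
are the angle sum of a simple polygon and two textbook facts on treewidth.

\section{Overview of Our Algorithm}
A \emph{packing} is a set of vertex-disjoint cycles. We write $\nu(G)$ for the largest
size of a packing in $G$, and abbreviate it to $\nu$ for the input graph. The vertices
of the input graph are partitioned into cliques of nearby points, called \emph{cells}.

\subsection{Standard Approach and Main Obstacles}
A separator cuts a packing into paths. To recognize when a cycle closes, the standard
dynamic program remembers how these paths pair up the vertices of the separator. This
is the source of the extra logarithm in the exponent. To reduce the number of pairings
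as in the planar case, the separators have to be curves, and the paths must not cross
too much. An and Oh meet the first requirement through weighted cycle separators,
surface decompositions and surface cut decompositions. For the second, they count the
pairings with $K_{z,z}$-free crossing graphs, and add a parity argument for regions
with holes. We need none of these tools, because we never look at a pairing.

\subsection{Our Methods}
\subparagraph{Counting cycles by turning angles.}
A walk around a simple polygon turns by $2\pi$ in total if it is counterclockwise, and
by $-2\pi$ if it is clockwise. Suppose that we choose disjoint \emph{directed} simple
polygons so as to maximize the sum of all turning angles. The maximum is then $2\pi$
times the largest number of polygons. Each term of this sum depends on only three
consecutive vertices.

\subparagraph{Enforcing simplicity by colors.}
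A cycle that crosses itself may turn by more than $2\pi$, so self-crossings must be
forbidden. On the other hand, different cycles must be allowed to cross, and we cannot
see locally whether two edges belong to the same cycle. We show that the cycles of a
suitable maximum packing can be colored with $O(1)$ colors so that crossing edges get
different colors. This condition is local, and it excludes self-crossings.

\subparagraph{Bounding the treewidth.}
We are left with an optimization problem over variables with constant-size domains and
local constraints. Its constraint graph can be drawn with $O(\nu)$ crossings, and all
but $O(\nu)$ of its vertices form a subgraph of $G$. The planar grid theorem then
bounds its treewidth by $O(\sqrt{\nu+1})$.

\medskip
Several ingredients are borrowed. The turning-angle identity is the polygonal case of
Hopf's Umlaufsatz~\cite{Hopf}. Using it to make a count of loops local is a classical
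device in statistical physics, due to Baxter, Kelland and Wu~\cite{BKW}. The setting
of Section~\ref{sec:tools}, the bounded packedness property, and the idea of trading
crossings for triangles come from~\cite{AO}, which builds on~\cite{FLPSZ}. Charging a
clique the logarithm of its size is due to de Berg et al.~\cite{BBKMZ}. The grid
argument is the usual one from bidimensionality~\cite{DFHT,FLS}, and the passage from
a planarization back to the graph is as in~\cite{DEW}. Our contribution is to combine
turning angles with the coloring, which removes connectivity from the problem.

\section{Preliminaries}
Let $G=(V,E)$ be a graph whose vertices are distinct points in the plane and whose
edges are drawn as segments. Two edges \emph{cross} if they have no common endpoint
and their segments intersect. This is the usual notion when no vertex lies inside an
edge, but we do not need that assumption. For $U\subseteq V$, let $N[U]$ and $N^2[U]$
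be the sets of vertices at graph distance at most one and at most two from $U$. For a
set $\Gamma$ of cycles, let $V(\Gamma)$ be the set of their vertices.

We use the following facts on treewidth.
\begin{itemize}\setlength\itemsep{0em}
\item[\textbf{(T1)}] A planar graph with no $r\times r$ grid minor has treewidth
$O(r)$~\cite{RST}.
\item[\textbf{(T2)}] Given an $m$-vertex graph of treewidth $w$, a tree decomposition
of width $O(w)$ can be found in $2^{O(w)}m^{O(1)}$ time~\cite{RS}; see
also~\cite[Chapter~7]{book}.
\end{itemize}
The $2r\times 2r$ grid has $r^2$ disjoint cycles, and taking minors does not increase
$\nu(\cdot)$. Hence \textbf{(T1)} implies that every planar graph $P$ has treewidth
$O(\sqrt{\nu(P)+1})$.

\subsection{Geometric Tools: ICF-Property and Cells}\label{sec:tools}
Following~\cite{AO}, $G$ has the \emph{induced-crossing-free property}
(\textbf{icf}-property) if, whenever two edges cross, three of their four endpoints
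form a triangle of $G$. In that case one corner of the triangle is adjacent to the
fourth endpoint, so the four endpoints are pairwise at graph distance at most two.

A \emph{map} of $G$ divides a rectangle containing $V$ into convex regions, such that
the vertices in each region form a clique and each edge meets $O(1)$ regions. The
regions are required to be fat and similarly sized. In particular, if $\delta$ is the
largest diameter of a region, then every region contains a disk of radius
$\Omega(\delta)$.

\begin{observation}[\cite{AO}]\label{obs:udg}
Every unit disk graph has the \textbf{icf}-property and a map.
\end{observation}
\begin{proof}
Let the edges $xx'$ and $yy'$ cross at $p$, and let $x$ be an endpoint closest to $p$
among the four. Then $|xy|\le|xp|+|py|\le|y'p|+|py|\le1$, and likewise $|xy'|\le1$.
So $xyy'$ is a triangle. A grid of half-open squares of side $1/2$ is a map.
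\end{proof}

From now on, $G$ has the \textbf{icf}-property and comes with a map. Every edge has
length $O(\delta)$, so for the analysis we rescale the plane to make the edge lengths
at most one while $\delta=\Theta(1)$. By comparing areas, a disk of radius $O(1)$
meets $O(1)$ regions.

We greedily compute a maximal set of vertex-disjoint triangles, and let $X$ be its
vertex set. Then $|X|\le3\nu$, and $X$ meets every triangle of $G$. In particular,
each region contains at most two vertices outside $X$. We partition $V$ into
\emph{cells} as follows. The vertices of $X$ in one region form a cell (if there are
any), and each vertex outside $X$ forms a cell by itself. Thus a region yields at most
three cells, and we have:
\begin{itemize}\setlength\itemsep{0em}
\item[\textbf{(M1)}] every cell is a clique, and so has Euclidean diameter at most one;
\item[\textbf{(M2)}] every disk of radius $O(1)$ meets $O(1)$ cells.
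\end{itemize}
Let $\beta=O(1)$ be such that $N[M]$ meets at most $\beta$ cells for every cell $M$,
and let $c=24\beta^3+1$.

\subsection{Turning Weights}
Let $\theta(uv)\in[0,2\pi)$ be the direction of the vector from $u$ to $v$. For a
directed path $uvw$, the \emph{turning angle} at $v$ is the unique number in
$(-\pi,\pi]$ of the form
\[
\theta(vw)-\theta(uv)+2\pi\cdot\tau(u,v,w),\qquad \tau(u,v,w)\in\{-1,0,1\}.
\]
We call the integer $\tau(u,v,w)$ the \emph{turning weight}. It can be computed with
$O(1)$ coordinate comparisons and orientation tests. For a directed cycle $C$, let
$\tau(C)$ be the sum of the turning weights at its vertices.

\begin{lemma}\label{lem:turn}
Let $C$ be a cycle in which no two edges cross. Then $\tau(C)\le1$ for both directions
of $C$, and $\tau(C)=1$ for at least one of them.
\end{lemma}
\begin{proof}
The $\theta$-terms cancel around $C$, so $2\pi\tau(C)$ is the sum of the turning
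angles. If $C$ consists of three collinear points, these angles are $0,\pi,\pi$, and
we are done. Otherwise $C$ is a simple polygon. This is clear for a triangle. In a
longer cycle, non-consecutive edges are disjoint by assumption. If consecutive edges
$uv$ and $vw$ overlapped, say with $w$ on $uv$, then the other edge at $w$ would cross
$uv$.

The interior angles of a simple $m$-gon sum to $(m-2)\pi$. In the counterclockwise
direction, each turning angle is $\pi$ minus the interior angle, so $\tau(C)=1$. In
the clockwise direction all turning angles change sign, so $\tau(C)=-1$.
\end{proof}

\section{Properties of Vertex-Disjoint Cycles}
Call a cycle \emph{trivial} if it is a triangle inside one cell. Among all maximum
packings of $G$, let $\Gamma$ minimize the total length of the nontrivial cycles, and
let $\Gamma'$ be the set of its nontrivial cycles.

\subparagraph{Bounded packedness property.}
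We first show that $\Gamma'$ uses only a few vertices of each cell.

\begin{lemma}\label{lem:packed}
No cycle of $\Gamma'$ has two crossing edges, and every cell contains at most
$4\beta^2$ vertices of $V(\Gamma')$.
\end{lemma}
\begin{proof}
A cycle $C\in\Gamma'$ has no chord, since otherwise we could replace it by a shorter
cycle. So $V(C)$ contains a triangle only if $C$ is that triangle. By the
\textbf{icf}-property, no two edges of $C$ cross. By \textbf{(M1)} and since $C$ is
nontrivial, $C$ has at most two vertices in each cell.

It remains to show that at most $2\beta^2$ cycles of $\Gamma'$ meet a cell $M$. On
each such cycle, choose a subpath $uvw$ with $v\in M$. There are at most $\beta^2$
possibilities for the cells of $u$ and $w$. If more than $2\beta^2$ cycles meet $M$,
then three of them have subpaths $u_iv_iw_i$, $i=1,2,3$, with all $u_i$ in one cell
and all $w_i$ in one cell. Replacing these three cycles by the trivial cycles
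$u_1u_2u_3$, $v_1v_2v_3$ and $w_1w_2w_3$ contradicts the choice of $\Gamma$.
\end{proof}

\subparagraph{Coloring property.}
Two cycles \emph{cross} if an edge of one crosses an edge of the other.

\begin{lemma}\label{lem:color}
The cycles of $\Gamma'$ can be colored with $c$ colors so that any two crossing cycles
have different colors.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:packed}, the induced subgraph $G[V(\Gamma')]$ has maximum degree at
most $4\beta^3$. Let $\Sigma\subseteq\Gamma'$ consist of $m\ge1$ cycles, and let $Y$
be the vertex set of a maximal set of disjoint triangles in $G[V(\Sigma)]$. There are
at most $m$ of these triangles, because exchanging $\Sigma$ for them cannot enlarge
the maximum packing $\Gamma$. Hence $|Y|\le3m$.

If two cycles of $\Sigma$ cross, the \textbf{icf}-property gives a triangle that lies
in the union of their vertex sets and meets both. This triangle has a vertex in $Y$,
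so some edge incident to $Y$ joins the two cycles. Different pairs of cycles give
different edges. Therefore $\Sigma$ has at most $4\beta^3|Y|\le12\beta^3m$ crossing
pairs, and one of its cycles crosses at most $24\beta^3=c-1$ others. By induction on
$m$, we can color the rest of $\Sigma$ and still have a free color for this cycle.
\end{proof}

\section{Algorithm for \cp}
\subsection{A Local Formulation}
A \emph{state} of a cell $M$ is a set $U_M\subseteq M$ of at most $c$ vertices,
together with the following data for each $v\in U_M$: two distinct neighbors
$\prev(v)$ and $\nxt(v)$ of $v$ in $G$, and a color $\col(v)\in\{1,\dots,c\}$. A
\emph{configuration} chooses a state for every cell. Writing $U=\bigcup_M U_M$, we
call it \emph{valid} if
\begin{itemize}\setlength\itemsep{0em}
\item[\textbf{(V1)}] for every $v\in U$, the vertex $w=\nxt(v)$ lies in $U$ and has
$\prev(w)=v$ and $\col(w)=\col(v)$, and
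\item[\textbf{(V2)}] for all $u,v\in U$ of the same color, the edges $\{u,\nxt(u)\}$
and $\{v,\nxt(v)\}$ do not cross.
\end{itemize}
The \emph{value} of a configuration is
\begin{equation}\label{eq:value}
\sum_{M}\Biggl(\Bigl\lfloor\frac{|M\setminus U_M|}{3}\Bigr\rfloor
+\sum_{v\in U_M}\tau\bigl(\prev(v),v,\nxt(v)\bigr)\Biggr).
\end{equation}

\begin{lemma}\label{lem:local}
The maximum value of a valid configuration is $\nu$. From a valid configuration of
this value, we can obtain a maximum packing in polynomial time.
\end{lemma}
\begin{proof}
Take a valid configuration. By \textbf{(V1)}, $\nxt$ is an injection from $U$ to $U$,
so it is a permutation, and its inverse is $\prev$. Since $v$, $\prev(v)$ and
$\nxt(v)$ are distinct, every orbit has at least three vertices. Thus the orbits are
vertex-disjoint directed cycles of $G$. Each is monochromatic by \textbf{(V1)}, so it
has no crossing edges by \textbf{(V2)}, and it contributes at most one
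to~\eqref{eq:value} by Lemma~\ref{lem:turn}. Adding $\lfloor|M\setminus U_M|/3\rfloor$
disjoint triangles from each clique $M\setminus U_M$, we get a packing whose size is
at least the value.

Conversely, let $U_M=M\cap V(\Gamma')$, which has at most $c$ vertices by
Lemma~\ref{lem:packed}. By Lemmas~\ref{lem:packed} and~\ref{lem:turn}, we can direct
every $C\in\Gamma'$ so that $\tau(C)=1$. Define $\prev$ and $\nxt$ by these
directions, and $\col$ by Lemma~\ref{lem:color}. Then \textbf{(V1)} is immediate, and
\textbf{(V2)} follows from Lemmas~\ref{lem:packed} and~\ref{lem:color}. The turning
weights sum to $|\Gamma'|$, and $M\setminus U_M$ contains all trivial cycles of
$\Gamma$ in $M$. Hence the value is at least $|\Gamma|=\nu$.
\end{proof}

\subsection{Constraint Graph of Small Treewidth}
For a cell $M$, let
\[
x_M=|X\cap N^2[M]|\qquad\text{and}\qquad b_M=\lceil\log_2(x_M+2)\rceil .
\]
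Since the vertices outside $X$ are singleton cells, $|N[M]|\le x_M+\beta$. So $M$ has
at most $(1+c\,|N[M]|^3)^c=(x_M+2)^{O(1)}$ states, which is at most $q^{b_M}$ for a
constant $q$. We list the states of $M$ and fix any surjection from
$\{1,\dots,q\}^{b_M}$ onto this list. In this way, the state of $M$ is described by
$b_M$ \emph{variables} with domain $\{1,\dots,q\}$.

Two cells are \emph{linked} if an edge of $G$ joins them, or if an edge with an
endpoint in one crosses an edge with an endpoint in the other. In both cases, they
contain vertices at graph distance at most two. The \emph{constraint graph} $H$ has
the variables as its vertices. Two variables are adjacent if they belong to the same
cell or to linked cells.

\begin{lemma}\label{lem:tw}
The treewidth of $H$ is $O(\sqrt{\nu+1})$.
\end{lemma}
\begin{proof}
Call a cell $M$ and its variables \emph{light} if $x_M=0$, and \emph{heavy} otherwise.
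A light cell is a single vertex $v$ and has a single variable, which we identify with
$v$. No edge at $v$ is crossed, since the resulting triangle would lie in $N^2[\{v\}]$
and contain a vertex of $X$. Hence two light cells are linked only if they are
adjacent in $G$. So the light variables induce in $H$ a subgraph $H_0$ of $G$ in which
no two edges cross.

Draw $H$ with straight edges, placing the variables of each cell very close to one of
its vertices. We choose generic positions, so that no three variables are collinear
and no three edges share an interior point. Disjoint segments stay disjoint under a
small perturbation, so $H_0$ still has no crossings. By \textbf{(M1)}, every edge of
$H$ has length $O(1)$. Let $Z$ consist of the heavy variables and the crossing points
of this drawing.

We claim that $|Z|=O(\nu)$. Consider the four endpoints of two crossing edges of $H$.
Charge the crossing to a cell $M$ that has the largest $x_M$ among the cells of these
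four variables. This cell is heavy because $H_0$ has no crossings. Each of the four
variables belongs to a cell that is within Euclidean distance $O(1)$ of $M$ and has at
most $b_M$ variables. By \textbf{(M2)}, there are $O(b_M)$ such variables, so $M$ is
charged $O(b_M^4)$ times. Moreover, $b_M^4=O(x_M)$ when $x_M\ge1$, and by
\textbf{(M2)} each vertex of $X$ is counted in $O(1)$ of the numbers $x_M$. Therefore
\[
|Z|=\sum_{M\text{ heavy}}O(b_M^4)=\sum_M O(x_M)=O(|X|)=O(\nu).
\]

Let $P$ be the planar graph obtained from the drawing by turning every crossing point
into a vertex. Deleting $Z$ from $P$ leaves a subgraph of $H_0$, and hence of $G$.
Thus $\nu(P)\le\nu+|Z|=O(\nu)$, and by \textbf{(T1)}, $P$ has a tree decomposition of
width $O(\sqrt{\nu+1})$.

To return to $H$, direct its edges arbitrarily. For a variable $a$, let $P_a$ consist
of $a$ and the crossing points on the edges leaving $a$. Replace each bag $B$ by
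$\{a: P_a\cap B\neq\emptyset\}$, which at most doubles its size. Since $P_a$ is
connected in $P$, the new bags containing $a$ form a subtree. For an edge directed
from $a$ to $a'$, its last piece is an edge of $P$ between $P_a$ and $a'$, so some new
bag contains both $a$ and $a'$. Thus we have a tree decomposition of $H$.
\end{proof}

\subsection{Dynamic Programming}
\begin{lemma}\label{lem:dp}
A maximum packing of $G$ can be computed in $2^{O(\sqrt\nu)}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
We build $H$ in polynomial time. By Lemma~\ref{lem:tw} and \textbf{(T2)}, we find a
rooted tree decomposition of $H$ of width $w=O(\sqrt{\nu+1})$ within the stated time.
We may assume that it has $n^{O(1)}$ nodes.

Each summand of~\eqref{eq:value} depends on the state of one cell. Each violation of
\textbf{(V1)} or \textbf{(V2)} is witnessed by the state of one cell or by the states
of two linked cells. For each cell and each pair of linked cells, we add
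to~\eqref{eq:value} a term that is $-\infty$ if their states witness a violation, and
zero otherwise. By Lemma~\ref{lem:local}, it suffices to maximize the resulting sum.
Every term can be evaluated in polynomial time. Its variables form a clique of $H$, so
they lie in a common bag, and we assign the term to one such bag.

For a node $t$ with bag $B_t$ and an assignment $\sigma:B_t\to\{1,\dots,q\}$, let
$f_t(\sigma)$ be the sum of the terms assigned to $t$. From the leaves to the root, we
compute
\[
S[t,\sigma]=f_t(\sigma)+\sum_{t'\text{ child of }t}
\max\bigl\{S[t',\sigma'] : \sigma'\text{ agrees with }\sigma\text{ on }B_t\cap B_{t'}\bigr\}.
\]
A variable that occurs in the subtrees of two different children lies in $B_t$. So, by
induction, $S[t,\sigma]$ is the largest sum of the terms assigned to the subtree of
$t$, over all extensions of $\sigma$. Filling the tables takes $q^{O(w)}n^{O(1)}$
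time. Tracing back from the best entry at the root gives a valid configuration of
maximum value, and Lemma~\ref{lem:local} turns it into a maximum packing.
\end{proof}

We can now state and prove the theorem of An and Oh.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with the \textbf{icf}-property, given with its straight-line drawing
and a map. For any integer $k\ge1$, in $2^{O(\sqrt k)}n^{O(1)}$ time we can either find
$k$ vertex-disjoint cycles of $G$ or conclude that $\nu(G)<k$.
\end{theorem}
\begin{proof}
Order the vertices arbitrarily, and let $G_i$ be the subgraph induced by the first $i$
of them. It inherits the \textbf{icf}-property and the map. For $i=1,\dots,n$, we apply
Lemma~\ref{lem:dp} to $G_i$, computing $X$ and the cells anew, and we stop as soon as we
find $k$ cycles. If this never happens, then $\nu(G)<k$. Since
$\nu(G_i)\le\nu(G_{i-1})+1$, every graph we process has $\nu(G_i)\le k$. Hence each of
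the at most $n$ calls takes $2^{O(\sqrt k)}n^{O(1)}$ time.
\end{proof}

Together with Observation~\ref{obs:udg}, this gives the result for unit disk graphs.

\begin{corollary}\label{cor:udg}
There is a $2^{O(\sqrt k)}n^{O(1)}$-time algorithm that, given $n$ points in the plane
and an integer $k$, finds $k$ vertex-disjoint cycles in their unit disk graph whenever
they exist.
\end{corollary}

\end{document}
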